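\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\Ai{{\rm Ai}}
\def\eps{\varepsilon}
\newtheorem{pro}{{\sc Proposition}}
\newtheorem{rem}{{\sc Remark}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{thm}{{\sc Theorem}}
\numberwithin{equation}{section}

\begin{document}

\title{Gaussian weight with two jumps and the coupled Painlev\'e II and IV systems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrule\vskip .3cm
\noindent{\bf Abstract }
Wu and Xu expressed the Hankel determinants and orthogonal polynomials of a Gaussian weight with two jumps through a coupled Painlev\'e IV system, and their soft edge asymptotics through a coupled Painlev\'e II system. We give a short proof of all four of their theorems. The values of an orthonormal function at the jumps satisfy a nonlinear Hermite equation, which at the edge is an $O(n^{-2/3})$ perturbation of the coupled Painlev\'e II system. The asymptotics then follow from the contraction principle and Gronwall's inequality, and the absence of poles in the limit follows from the positivity of the weight. No Riemann--Hilbert problem, Fredholm determinant or earlier result on Painlev\'e transcendents is needed. The error for the Hankel determinant comes out as $O(n^{-2/3})$ in place of $O(n^{-1/6})$.
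\vskip .3cm\noindent\hrule\vskip .5cm

\tableofcontents

\section{Introduction and statement of results}

The eigenvalues $\lambda_1,\dots,\lambda_n$ of the Gaussian unitary ensemble (GUE) have a joint density proportional to $\prod_i e^{-\lambda_i^2}\prod_{i<j}(\lambda_i-\lambda_j)^2$. Many of their statistics can be read off from the weight
\begin{equation}\label{weight}
w(z)=e^{-z^2}\begin{cases}1,& z<s_1,\\ \omega_1,& s_1<z<s_2,\\ \omega_2,& z>s_2,\end{cases}
\qquad \omega_1,\omega_2\ge0,
\end{equation}
and its Hankel determinant
\[
D_n=D_n(s_1,s_2;\omega_1,\omega_2)=\det\Big(\int_{\mathbb R}z^{i+j}w(z)\,dz\Big)_{i,j=0}^{n-1}.
\]
Write $D_n^{\tt GUE}$ for the value at $\omega_1=\omega_2=1$. Then $D_n(s_1,s_2;0,1)/D_n^{\tt GUE}$ is the probability that $(s_1,s_2)$ contains no eigenvalue. If each eigenvalue is deleted independently with probability $p$, then $D_n(s_1,s_2;p,0)/D_n(s_1,s_2;p,p)$ is the probability that all $n$ eigenvalues lie below $s_2$, given that the surviving ones lie below $s_1$; see \cite{CD,WX}.

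Let $\pi_j$ be the monic orthogonal polynomials for $w$, and let $\gamma_j\pi_j$, with $\gamma_j>0$, be the orthonormal ones. We have
\begin{equation}\label{rec}
z\pi_j=\pi_{j+1}+\alpha_j\pi_j+\beta_j^2\pi_{j-1},\qquad \beta_j=\gamma_{j-1}/\gamma_j,\qquad D_n=\prod_{j<n}\gamma_j^{-2},
\end{equation}
with $\beta_0=0$. The sizes of the jumps are denoted by
\[
\kappa_1=1-\omega_1,\qquad \kappa_2=\omega_1-\omega_2 .
\]
Sums over $k$ or $l$ always run over $\{1,2\}$.

For one jump, the connection with Painlev\'e IV and II goes back to Tracy and Widom \cite{TW1,TW2}; see also \cite{BCI}. For two jumps, Wu and Xu \cite{WX} proved the four theorems stated below. They use two Riemann--Hilbert problems with their Lax pairs, a steepest descent analysis, and the existence of pole-free solutions of the coupled Painlev\'e II system. The last ingredient is due to Claeys and Doeraene \cite{CD} and to Xu and Dai \cite{XD}, who also use Riemann--Hilbert methods.

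Two other approaches are known. The first obtains the limit of $D_n/D_n^{\tt GUE}$ by combining the convergence of the Hermite kernel to the Airy kernel with a Painlev\'e formula for the Airy Fredholm determinant \cite{CD}. The kernel converges at the rate $n^{-2/3}$ \cite{JM}, and formulas of this type can also be derived by operator calculus \cite{TW1,ACQ}. The second approach uses ladder operators. With it, Lyu and Chen \cite{LC}, building on \cite{MC}, rederived the coupled Painlev\'e IV system; see also \cite{CL}. They reached the coupled Painlev\'e II system as well, but only after assuming that a large $n$ expansion exists. The derivation of the Tracy--Widom law by Nadal and Majumdar \cite{NM} rests on a similar scaling assumption.

We show that the direct passage from Painlev\'e IV to Painlev\'e II, envisaged in \cite{NM,LC}, can be justified in a few pages. The only asymptotic results we quote are Stirling's formula and the Plancherel--Rotach formula for the Hermite polynomials, the latter at a single point.

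Several of the tools are borrowed. The identities of Section \ref{sec2} are known in equivalent forms \cite{MC,LC,CL}, and deriving such identities from integration by parts and the Toda flow is a classical idea \cite{Mag,VA}. Equation \eqref{NH} is the second order system of \cite{CL} written for square roots of the unknowns. For one jump it is the nonlinear oscillator form of Painlev\'e IV \cite{BCHM}. Constructing a decaying Painlev\'e transcendent by iteration at $+\infty$ is standard, cf.\ \cite{HM}, and the first step in Section \ref{sec:poles} is an estimate of Keller--Osserman type \cite{Ke,Os}. Our contribution is the comparison argument of Section \ref{sec3}, in particular the use of the finite $n$ problem to exclude poles of the limit.

\subsection{Statement of results}

The theorems are numbered as in the arXiv version of \cite{WX} from February 2020.

\subsection*{Finite degree: the coupled Painlev\'e IV system}

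Put $s_1=x-s$ and $s_2=x+s$. A dot denotes $d/dx$ at fixed $s$, that is, $\partial_{s_1}+\partial_{s_2}$. The Hamiltonian
\[
H_{\tt IV}=-2(a_1b_1+a_2b_2+n)(a_1+a_2)+2(s_1a_1b_1+s_2a_2b_2+nx)-a_1b_1^2-a_2b_2^2
\]
generates the coupled Painlev\'e IV system
\begin{equation}\label{PIV}
\begin{aligned}
\dot a_k&=\partial H_{\tt IV}/\partial b_k=-2a_k(a_1+a_2+b_k-s_k),\\
\dot b_k&=-\partial H_{\tt IV}/\partial a_k=b_k^2+2b_k(a_1+a_2-s_k)+2(a_1b_1+a_2b_2+n).
\end{aligned}
\end{equation}

\begin{thm}\label{T1}
Let $n\ge1$ and $\kappa_1\kappa_2\ne0$. The functions
\begin{equation}\label{aby}
a_k=-\tfrac12\kappa_k\gamma_{n-1}^2\pi_{n-1}(s_k)^2e^{-s_k^2},\qquad
b_k=\frac{2\pi_n(s_k)}{\pi_{n-1}(s_k)},\qquad
y=4\pi i\,\gamma_{n-1}^2e^{-x^2}\neq0
\end{equation}
satisfy \eqref{PIV} and $\dot y=2(a_1+a_2-x)y$. Moreover,
\begin{gather}
F:=\frac{d}{dx}\ln D_n=H_{\tt IV}-2nx,\qquad \frac{d}{dx}\ln\gamma_{n-1}=a_1+a_2,\label{T1a}\\
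\alpha_n=\frac{a_1b_1^2+a_2b_2^2}{2(a_1b_1+a_2b_2+n)},\qquad \beta_n^2=\frac12(a_1b_1+a_2b_2+n),\label{T1b}\\
\pi_n(s_k)^2=-\frac{2\pi i}{\kappa_k}\,e^{s_k^2-x^2}\,\frac{a_kb_k^2}{y}.\label{T1c}
\end{gather}
\end{thm}

\subsection*{The coupled Painlev\'e II system}

Let $d_1=0$ and $d_2=d\ge0$, and let a prime denote $d/dt$. Consider
\begin{equation}\label{PII}
q_k''=(t+d_k+2v)q_k,\qquad v=\kappa_1q_1^2+\kappa_2q_2^2,\qquad q_k(t)\sim\Ai(t+d_k)\quad(t\to+\infty).
\end{equation}
Existence in the next statement is the result of \cite{CD,XD} mentioned above. We prove it again in Section \ref{sec3}.

\begin{pro}\label{P1}
For $\omega_1,\omega_2\ge0$ and $d\ge0$, the problem \eqref{PII} has exactly one real solution, and this solution is smooth on all of $\mathbb R$.
\end{pro}

The unknowns of \cite{WX} are $u_k=\kappa_k^{1/2}q_k$ and $v_k=u_k^2=\kappa_kq_k^2$. They satisfy
\begin{equation}\label{uv}
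u_k''=\big(t+d_k+2u_1^2+2u_2^2\big)u_k,\qquad v_1\sim(1-\omega_1)\Ai(t)^2,\qquad v_2\sim(\omega_1-\omega_2)\Ai(t+d)^2 .
\end{equation}
With the momenta $v_k'/(2v_k)=q_k'/q_k$, the Hamiltonian of the system takes the value
\begin{equation}\label{HII}
H_{\tt II}(t)=\sum_k\kappa_k\big(q_k'^2-(t+d_k)q_k^2\big)-v^2=\int_t^{\infty}v(\tau)\,d\tau .
\end{equation}
The second equality holds because \eqref{PII} gives $H_{\tt II}'=-v$, and $q_k,q_k'$ decay exponentially by Proposition \ref{P2} below.

\begin{rem}\rm
In Proposition 1 of the arXiv version of \cite{WX}, the constants $1-\omega_1$ and $\omega_1-\omega_2$ of \eqref{uv} are interchanged. This is a misprint. The order above agrees with \cite[Theorem 1.1]{CD} and with the formulas for $\pi_n(s_k)$ in \cite{WX}.
\end{rem}

\subsection*{Asymptotics of the Hankel determinants and applications}

In the remaining statements $\omega_1,\omega_2\ge0$ are fixed, $n\to\infty$, and
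\begin{equation}\label{scal}
s_k=\sqrt{2n}+\frac{t_k}{\sqrt2\,n^{1/6}},\qquad d=t_2-t_1 .
\end{equation}
The error terms are uniform for $t_1<t_2$ in a compact subset of $\mathbb R$. The functions $q_k,u_k,v_k,v,H_{\tt II}$ and their derivatives are evaluated at $t_1$ unless another argument is shown.

\begin{thm}\label{T2}
We have
\[
D_n=D_n^{\tt GUE}\exp\Big(-\int_{t_1}^{\infty}(\tau-t_1)\big(u_1(\tau)^2+u_2(\tau)^2\big)d\tau\Big)\big(1+O(n^{-2/3})\big).
\]
\end{thm}

Taking $(\omega_1,\omega_2)=(0,1)$, $(p,0)$ and $(p,p)$ gives the two applications in \cite{WX}.

\begin{cor}[\cite{CD,XD,WX}]
Write $v^{\omega_1,\omega_2}$ for the function $v$ in \eqref{PII}. The gap probability and the conditional probability described above equal, up to factors $1+O(n^{-2/3})$,
\[
\exp\Big(-\int_{t_1}^\infty(\tau-t_1)\,v^{0,1}(\tau)\,d\tau\Big)
\quad\text{and}\quad
\exp\Big(-\int_{t_1}^\infty(\tau-t_1)\,(v^{p,0}-v^{p,p})(\tau)\,d\tau\Big).
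\]
Here $v^{p,p}$ is the square of the solution $q\sim\sqrt{1-p}\,\Ai$ of $q''=tq+2q^3$.
\end{cor}

\subsection*{Asymptotics of the coupled Painlev\'e IV system}

\begin{thm}\label{T3}
The functions \eqref{aby} satisfy
\begin{align*}
a_k&=-\frac1{\sqrt2\,n^{1/6}}\Big(v_k+\frac{v_k'}{2n^{1/3}}+O(n^{-2/3})\Big),\\
b_k&=\sqrt{2n}\,\Big(1-\frac{v_k'}{2v_k\,n^{1/3}}+O(n^{-2/3})\Big),\\
y&=2i\,(2/n)^{n-\frac12}e^{-n-(t_1+t_2)n^{1/3}}\Big(1+\frac{H_{\tt II}-\frac18(t_1+t_2)^2}{n^{1/3}}+O(n^{-2/3})\Big).
\end{align*}
The formula for $b_k$ is meaningful only where $v_k\neq0$, and it is uniform where $|v_k|$ is bounded below.
\end{thm}

\subsection*{Asymptotics of the orthogonal polynomials}

\begin{thm}\label{T4}
We have
\begin{align*}
\alpha_n&=-2^{-1/2}(v_1+v_2)\,n^{-1/6}+O(n^{-1/2}),\\
\beta_n&=\sqrt{n/2}-2^{-3/2}(v_1+v_2)\,n^{-1/6}+O(n^{-5/6}),\\
\gamma_{n-1}&=\pi^{-1/2}\,2^{\frac n2-\frac34}\,n^{\frac14-\frac n2}e^{\frac n2}\Big(1+\tfrac12H_{\tt II}\,n^{-1/3}+O(n^{-2/3})\Big),\\
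\pi_n(s_k)&=\sqrt{2\pi}\,(ne/2)^{n/2}\,n^{1/6}e^{t_kn^{1/3}}\big(q_k+O(n^{-1/3})\big).
\end{align*}
\end{thm}

Where $u_k\ne0$, the last factor equals $\kappa_k^{-1/2}u_k\,(1+O(n^{-1/3}))$, which is the form given in \cite{WX}.

\subsection{Organization of the paper}

Section \ref{sec2} proves Theorem \ref{T1} and derives the nonlinear Hermite equation. Section \ref{sec3} compares that equation with \eqref{PII} and proves Proposition \ref{P1}. Theorems \ref{T2}--\ref{T4} are deduced in Section \ref{sec4}.

\section{Orthogonal polynomials and the coupled Painlev\'e IV system}\label{sec2}

\subsection{Two integration rules}

In this section $\kappa_1$ and $\kappa_2$ may vanish, except in the proof of Theorem \ref{T1}. The weight is nonnegative, and it is positive on $(-\infty,s_1)$. Hence $D_j>0$ for all $j$, and the $\gamma_j$ and the coefficients of the $\pi_j$ are real analytic for all $x\in\mathbb R$.

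Let $P$ be a polynomial in $z$ whose coefficients depend smoothly on $x$. Then
\begin{align}
\int P_z\,w\,dz&=2\int zP\,w\,dz+\sum_k\kappa_kP(s_k)e^{-s_k^2},\label{R1}\\
\frac{d}{dx}\int P\,w\,dz&=\int(P_x+P_z-2zP)\,w\,dz.\label{R2}
\end{align}
The first rule is integration by parts. The second follows from the substitution $z\mapsto z+x$, which makes the jumps independent of $x$. Put
\[
\psi_{j,k}=\gamma_j\pi_j(s_k)e^{-s_k^2/2},\qquad f_k=\psi_{n-1,k},\qquad g_k=2\beta_n\psi_{n,k},\qquad K_k=\sum_{j<n}\psi_{j,k}^2,\qquad\alpha=\alpha_{n-1}.
\]

\begin{lem}\label{L1}
We have $\dot\gamma_j=\alpha_j\gamma_j$, and
\begin{gather}
\dot f_k=(s_k-\alpha)f_k-g_k,\qquad \dot g_k=(\alpha-s_k)g_k+4\beta_n^2f_k,\qquad \dot K_k=-f_kg_k,\label{flow}\\
2\alpha=-\sum_k\kappa_kf_k^2,\qquad 8\beta_n^2\alpha_n=-\sum_k\kappa_kg_k^2,\qquad 4\beta_n^2=2n-\sum_k\kappa_kf_kg_k,\label{string}\\
F=\sum_k\kappa_kK_k=-4\beta_n^2(\alpha_n+\alpha)-\sum_k\kappa_ks_kf_kg_k.\label{F}
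\end{gather}
\end{lem}

\begin{proof}
The polynomial $(\partial_x+\partial_z)\pi_j$ has degree less than $j$. So \eqref{R2} with $P=\gamma_j^2\pi_j^2$ gives $\dot\gamma_j=\alpha_j\gamma_j$. The same rule with $P=\pi_i\pi_j$, $i<j$, gives $(\partial_x+\partial_z)\pi_j=2\beta_j^2\pi_{j-1}$. Evaluating at $z=s_k$ and then using \eqref{rec} twice, we get
\begin{align*}
\dot\psi_{j,k}&=(\alpha_j-s_k)\psi_{j,k}+2\beta_j\psi_{j-1,k}\\
&=\beta_j\psi_{j-1,k}-\beta_{j+1}\psi_{j+1,k}\\
&=(s_k-\alpha_j)\psi_{j,k}-2\beta_{j+1}\psi_{j+1,k}.
\end{align*}
The third line with $j=n-1$ is the equation for $f_k$. The first line with $j=n$, together with $\dot\beta_n=(\alpha-\alpha_n)\beta_n$, gives the equation for $g_k$. By the second line, the sum defining $\dot K_k$ telescopes to $-f_kg_k$.

Rule \eqref{R1} with $P=\gamma_j^2\pi_j^2$ gives $2\alpha_j=-\sum_k\kappa_k\psi_{j,k}^2$. This yields the first two identities in \eqref{string}. It also yields the first identity in \eqref{F}, because $F=-2\sum_{j<n}\alpha_j$ by \eqref{rec}. The choice $P=\gamma_{n-1}^2\pi_n\pi_{n-1}$ gives the third identity in \eqref{string}.

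Finally, take $P=\gamma_{n-1}^2z\pi_n\pi_{n-1}$. By \eqref{rec} we have $\pi_n=z^n+\frac12Fz^{n-1}+\cdots$, so $z\partial_z\pi_n=n\pi_n-\frac12F\pi_{n-1}+\cdots$. Thus \eqref{R1} reads
\[
-\tfrac12F=2\beta_n^2(\alpha_n+\alpha)+\tfrac12\sum_k\kappa_ks_kf_kg_k .\qedhere
\]
\end{proof}

Let $x\to+\infty$ with $n$ and $s$ fixed. The moments of $w$ tend to those of $e^{-z^2}$. Hence $D_n$, the $\gamma_j$ and the coefficients of the $\pi_j$ tend to their Gaussian values. In particular,
\begin{equation}\label{infty}
D_n\to D_n^{\tt GUE},\qquad \gamma_{n-1}^2\to\frac{2^{n-1}}{\sqrt\pi\,(n-1)!},\qquad K_k\to0,\qquad \frac{f_k}{\varphi_{n-1}(s_k)}\to1 .
\end{equation}
Here $\varphi_m$ is the $m$th orthonormal Hermite function, which solves $\varphi_m''=(z^2-2m-1)\varphi_m$.

\subsection{Proof of Theorem \ref{T1}}

The definitions \eqref{aby} say that $a_k=-\frac12\kappa_kf_k^2$ and $b_k=g_k/f_k$. The zeros of $f_k$ are isolated, by analyticity and \eqref{infty}. Since $a_kb_k=-\frac12\kappa_kf_kg_k$ and $a_kb_k^2=-\frac12\kappa_kg_k^2$, the identities \eqref{string} become
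\[
\alpha=a_1+a_2,\qquad 4\beta_n^2\alpha_n=a_1b_1^2+a_2b_2^2,\qquad 2\beta_n^2=a_1b_1+a_2b_2+n .
\]
This proves \eqref{T1b}, and it turns \eqref{F} into $F=H_{\tt IV}-2nx$. From \eqref{flow} we obtain
\[
\dot a_k=2a_k(s_k-\alpha-b_k),\qquad \dot b_k=b_k^2+2(\alpha-s_k)b_k+4\beta_n^2,
\]
which is \eqref{PIV}. The equations for $\gamma_{n-1}$ and $y$ follow from $\dot\gamma_{n-1}=\alpha\gamma_{n-1}$, and \eqref{T1c} is immediate from \eqref{aby}. \qed

\subsection{A nonlinear Hermite equation}

By \eqref{flow}, we have $\ddot f_k=\big[(s_k-\alpha)^2+1-\dot\alpha-4\beta_n^2\big]f_k$. By \eqref{flow} and \eqref{string},
\[
\dot\alpha+4\beta_n^2=2n-\sum_l\kappa_l(s_l-\alpha)f_l^2=2n-\sum_l\kappa_ls_lf_l^2-2\alpha^2 .
\]
Therefore $(f_1,f_2)$ solves the closed system
\begin{equation}\label{NH}
\ddot f_k=\Big[s_k^2-2n+1+\sum_l\kappa_l(s_k+s_l)f_l^2+\frac34\Big(\sum_l\kappa_lf_l^2\Big)^2\Big]f_k .
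\end{equation}

\section{Asymptotic analysis of the nonlinear Hermite equation}\label{sec3}

\subsection{The scaling}

Set $\eps=2^{-1/2}n^{-1/6}$ and $\delta=\eps^2=\frac12n^{-1/3}$, so that $2\eps^3\sqrt{2n}=1$. Introduce a variable $t$ and new unknowns by
\begin{equation}\label{U}
s_k=\sqrt{2n}+\eps r_k,\quad r_k=t+d_k-\delta,\qquad f_k=\sqrt{2\eps}\,U_k(t),\qquad V=\sum_l\kappa_lU_l^2=-\alpha/\eps .
\end{equation}
In the notation of \eqref{scal}, $t=t_1+\delta$. Equation \eqref{NH} becomes, without any approximation,
\begin{equation}\label{Ud}
U_k''=\big(t+d_k+\delta^2r_k^2+N_k\big)U_k,\qquad
N_k=2V+\delta^2\Big(2\sum_l\kappa_l(r_k+r_l)U_l^2+3V^2\Big).
\end{equation}
By \eqref{infty}, the boundary condition is
\begin{equation}\label{bc}
U_k(t)\sim A_\delta(t+d_k)\quad(t\to+\infty),\qquad A_\delta(t)=(2\eps)^{-1/2}\varphi_{n-1}\big(\sqrt{2n}+\eps(t-\delta)\big).
\end{equation}
If we set $A_0=\Ai$, then \eqref{Ud}--\eqref{bc} at $\delta=0$ is exactly \eqref{PII}.

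Fix $L>0$ and let $0\le d\le L$. From now on constants may depend on $\omega_1,\omega_2$ and $L$, but not on $n$ or $d$. This section proves Proposition \ref{P1} together with the following estimate.

\begin{pro}\label{P2}
For each $t_0\in\mathbb R$ there are $C$ and $n_0$ such that, for $t\ge t_0$ and $n\ge n_0$,
\begin{equation}\label{main}
|q_k|+|q_k'|\le Ce^{-t/2},\qquad |U_k-q_k|+|U_k'-q_k'|\le C\delta^2e^{-t/2}.
\end{equation}
\end{pro}

\subsection{The linear equation}

The function $A_\delta$ solves $A_\delta''=\big(t+\delta^2(t-\delta)^2\big)A_\delta$. It is positive for large $t$ and tends to $0$. The Plancherel--Rotach formula \cite[Theorem 8.22.9(c)]{Sz} states that, uniformly for bounded $\xi$,
\[
\varphi_m\big(\sqrt{2m+1}+2^{-1/2}m^{-1/6}\xi\big)=2^{1/4}m^{-1/12}\big(\Ai(\xi)+O(m^{-2/3})\big).
\]
Since $\sqrt{2n}-\eps\delta=\sqrt{2n-1}+O(n^{-3/2})$, it gives
\begin{equation}\label{PR}
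A_\delta(2)=\Ai(2)+O(\delta^2).
\end{equation}

\begin{lem}\label{L2}
The function $A_\delta$ is positive on $[2,\infty)$. For $2\le t\le\tau$, put
\[
\rho_\delta(t,\tau)=\frac{A_\delta(\tau)}{A_\delta(t)},\qquad G_\delta(t,\tau)=\int_t^\tau\rho_\delta(\sigma,\tau)^2\,d\sigma .
\]
Then
\[
A_\delta(t)\le Ce^{-t},\qquad |A_\delta(t)-A_0(t)|\le C\delta^2t^2e^{-t},\qquad 0\le G_\delta\le\tfrac12,\qquad |G_\delta-G_0|\le\delta^2\tau^2 .
\]
\end{lem}

\begin{proof}
We use the maximum principle in the following form. Suppose that $Y''\ge pY$ on $[t,\infty)$ with $p>0$, and that $Y(t)\le0$ and $Y(\infty)=0$. Then $Y\le0$, because $Y$ cannot have a positive interior maximum.

If $A_\delta(t)=0$ for some $t\ge2$, the principle applied to $\pm A_\delta$ would give $A_\delta\equiv0$. So $A_\delta>0$ on $[2,\infty)$. Now fix $t\ge2$ and work with functions of $\tau\ge t$. The principle applied to $\rho_\delta-e^{t-\tau}$, with $p=1$, gives $\rho_\delta\le e^{t-\tau}$. Next, let $E=\rho_\delta-\rho_0$ and $B=\delta^2\tau^2e^{t-\tau}$. Then
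\[
|E''-\tau E|=\delta^2(\tau-\delta)^2\rho_\delta\le B,\qquad B''-\tau B\le B-2B=-B .
\]
The principle applied to $\pm E-B$, with $p=\tau$, gives $|\rho_\delta-\rho_0|\le\delta^2\tau^2e^{t-\tau}$.

The bounds on $G_\delta$ follow by integration. The bounds on $A_\delta(t)=A_\delta(2)\rho_\delta(2,t)$ follow from \eqref{PR}.
\end{proof}

\subsection{Comparison of the solutions}

\begin{lem}\label{L3}
There is $T\ge2$, independent of $n$ and $d$, such that \eqref{PII} has a real solution on $[T,\infty)$ and \eqref{main} holds for $t\ge T$. Any two real solutions of \eqref{PII} coincide.
\end{lem}

\begin{proof}
We treat $\delta>0$ and $\delta=0$ together. Write $U_k=A\,R_k$, where $A=A_\delta(t+d_k)$. Then \eqref{Ud}--\eqref{bc} becomes
\[
(A^2R_k')'=A^2N_kR_k,\qquad R_k(\infty)=1 .
\]
For any solution, the right-hand side is integrable at $+\infty$, so $A^2R_k'$ has a limit. This limit is $0$, because $R_k$ is bounded and $A\to0$. Integrating twice, we find that for $t\ge2$ the problem is equivalent to
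\begin{equation}\label{Volt}
R_k(t)=(\mathcal T_\delta R)_k(t):=1+\int_t^\infty G_\delta(t+d_k,\tau+d_k)\,N_k(\tau)R_k(\tau)\,d\tau .
\end{equation}
Here $N_k(\tau)$ is evaluated at $U_l=A_\delta(\tau+d_l)R_l(\tau)$.

Let $\mathcal B_T$ be the set of continuous $R:[T,\infty)\to\mathbb R^2$ with $|R_k-1|\le1$, equipped with the supremum norm. By Lemma \ref{L2}, on this set $N_kR_k$ and its gradient with respect to $R$ are $O(\tau e^{-2\tau})$. Moreover, replacing $\delta$ by $0$ at fixed $R$ changes $N_k$ by $O(\delta^2\tau^2e^{-2\tau})$. Hence, for all large $T$, uniformly in $\delta$ and $d$, the map $\mathcal T_\delta$ sends $\mathcal B_T$ into itself with Lipschitz constant $\frac12$, and
\[
\|\mathcal T_\delta R-\mathcal T_0R\|\le C\delta^2\qquad(R\in\mathcal B_T).
\]
Fix such a $T$. The fixed points then satisfy $\|R^\delta-R^0\|\le2C\delta^2$, and $q_k=\Ai(t+d_k)R_k^0$ solves \eqref{PII}.

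Any real solution of \eqref{Ud}--\eqref{bc} gives a fixed point of $\mathcal T_\delta$ in $\mathcal B_{T'}$ for some $T'\ge T$. So does the restriction of $R^\delta$. The two therefore agree on $[T',\infty)$, and then on $[T,\infty)$ by uniqueness for the initial value problem. This proves the uniqueness claim. It also shows that the functions $U_k$ of \eqref{U} equal $A_\delta(t+d_k)R_k^\delta$.

Lemma \ref{L2} now gives $q_k=O(e^{-t})$ and $U_k-q_k=O(\delta^2t^2e^{-t})$ for $t\ge T$. By the differential equations, $q_k''=O(te^{-t})$ and $U_k''-q_k''=O(\delta^2t^3e^{-t})$. Integrating these from $+\infty$ bounds the first derivatives, and \eqref{main} follows.
\end{proof}

Let $(t_*,\infty)$ be the maximal interval of existence of $q$. At this stage $t_*$ could be finite and could depend on $d$.

\begin{lem}\label{L4}
Let $t_*<t_0\le T$, and suppose that $|q_k|+|q_k'|\le M$ on $[t_0,T]$. Then \eqref{main} holds for $t\ge t_0$ and $n\ge n_0$, where $C$ and $n_0$ depend only on $t_0,M,L,\omega_1,\omega_2$.
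\end{lem}

\begin{proof}
Follow both solutions to the left from $T$, where their Cauchy data differ by $O(\delta^2)$. As long as $|U-q|\le1$, the right-hand sides of \eqref{Ud} and \eqref{PII} differ by at most $C(|U-q|+\delta^2)$. Gronwall's inequality then gives $|U-q|+|U'-q'|\le C\delta^2$. For large $n$ this is less than $1$, so the bound persists down to $t_0$.
\end{proof}

Since $g_k=(s_k-\alpha)f_k-\dot f_k$, the scaling \eqref{U} gives
\begin{equation}\label{g}
g_k=\sqrt{2\eps}\,\sqrt{2n}\,\Big[\big(1+2\delta^2(r_k+V)\big)U_k-2\delta U_k'\Big].
\end{equation}
Thus, wherever \eqref{main} holds,
\begin{equation}\label{fg}
\delta f_kg_k=\big(1+2\delta^2(r_k+V)\big)U_k^2-2\delta U_kU_k'=q_k^2-\delta\,(q_k^2)'+O(\delta^2e^{-t/2}).
\end{equation}
By \eqref{flow} and \eqref{infty}, we have $\eps K_k=\int_t^\infty\delta f_kg_k\,d\tau$. Consequently
\begin{equation}\label{Klim}
\lim_{n\to\infty}\eps K_k=\int_t^\infty q_k(\tau)^2\,d\tau\qquad\text{for every }t>t_* .
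\end{equation}

\subsection{Absence of poles: proof of Propositions \ref{P1} and \ref{P2}}\label{sec:poles}

Fix $t_0<T$. It is enough to show that
\begin{equation}\label{goal}
\int_t^T|v(\tau)|\,d\tau\ \text{ is bounded for }\max(t_0,t_*)<t\le T,\text{ uniformly in }d.
\end{equation}
Indeed, regard $q_k''=(t+d_k+2v)q_k$ as a linear equation. By \eqref{goal} and Gronwall's inequality, $q_k$ and $q_k'$ are bounded on this interval, uniformly in $d$. Hence $t_*<t_0$, and Lemma \ref{L4} applies with $M$ independent of $d$. Since $t_0$ is arbitrary, both propositions follow.

\medskip
\noindent{\it Step 1: the case $\omega_1=\omega_2=0$.}
Here $\kappa_1=1$ and $\kappa_2=0$. Fix $c>t_*$. The function $U_1$ is analytic on the whole real line and is not identically zero. By \eqref{Ud}, for large $n$ it satisfies
\[
U_1''=QU_1,\qquad Q\ge U_1^2-|c|-1\qquad\text{on }[c-1,c+1].
\]
Let $\chi=1-(t-c)^2$, and consider a point where $\chi|U_1|$ attains its maximum on this interval. At that point the first derivative of $\ln(\chi|U_1|)$ vanishes and the second is nonpositive. This gives
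\[
\chi^2Q\le2\chi'^2-\chi\chi''=8(t-c)^2+2\chi\le8 .
\]
Therefore $U_1(c)^2\le\max\chi^2U_1^2\le|c|+9$. Letting $n\to\infty$ and using Lemma \ref{L4}, we obtain $v(c)=q_1(c)^2\le|c|+9$. This proves \eqref{goal}, and hence both propositions, in the present case.

\medskip
\noindent{\it Step 2: arbitrary $\omega_1,\omega_2\ge0$.}
Let a star mark the objects of Step 1, taken with the same $n,s_1,s_2$. By the Cauchy--Schwarz inequality,
\[
K_k=e^{-s_k^2}\max_{P\neq0,\ \deg P<n}\ \frac{P(s_k)^2}{\int P^2\,w\,dz}.
\]
Since $w\ge w^\star$, it follows that $K_k\le K_k^\star$. Multiplying by $\eps$ and using \eqref{Klim}, we get
\[
\int_t^\infty q_k^2\,d\tau\le\int_t^\infty(q_k^\star)^2\,d\tau\qquad(t>t_*).
\]
By Step 1, the right-hand side is bounded for $t\ge t_0$, uniformly in $d$. As $|v|\le\sum_k|\kappa_k|q_k^2$, this proves \eqref{goal}. \qed

\section{Proofs of Theorems \ref{T2}--\ref{T4}}\label{sec4}

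We return to the variables \eqref{scal}, so that $t=t_1+\delta$. By \eqref{PII} and \eqref{main}, the function $(q_k^2)''$ is $O(e^{-t/2})$. Taylor's formula, applied to \eqref{main} and \eqref{fg}, therefore gives
\begin{align}
U_k(t)^2&=q_k(t_1)^2+\delta\,(q_k^2)'(t_1)+O(\delta^2e^{-t_1/2}),\label{E1}\\
\delta f_kg_k&=q_k(t_1)^2+O(\delta^2e^{-t_1/2}).\label{E2}
\end{align}
Both estimates are uniform for $t_1$ bounded below and $0\le d\le L$.

\subsection{Proof of Theorem \ref{T2}: the Hankel determinants}

At fixed $d$ we have $d/dt_1=\eps\,d/dx$. By \eqref{flow}, \eqref{F} and \eqref{E2},
\[
\frac{d^2}{dt_1^2}\ln\frac{D_n}{D_n^{\tt GUE}}=\delta\dot F=-\sum_k\kappa_k\,\delta f_kg_k=-v(t_1)+O(\delta^2e^{-t_1/2}).
\]
By \eqref{F} and \eqref{infty}, the logarithm and its first derivative tend to $0$ as $t_1\to+\infty$. Integrating twice, we obtain
\[
\ln\frac{D_n}{D_n^{\tt GUE}}=-\int_{t_1}^\infty(\tau-t_1)v(\tau)\,d\tau+O(\delta^2).
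\]
Since $v=u_1^2+u_2^2$ and $\delta^2=\frac14n^{-2/3}$, this is the assertion. \qed

\subsection{Proof of Theorem \ref{T3}: the coupled Painlev\'e IV system}

The formula for $a_k=-\eps\kappa_kU_k(t)^2$ is \eqref{E1}. By \eqref{g},
\[
b_k=\frac{g_k}{f_k}=\sqrt{2n}\,\Big(1-2\delta\,\frac{U_k'(t)}{U_k(t)}+O(\delta^2)\Big).
\]
Where $|v_k(t_1)|$ is bounded below, \eqref{main} gives $U_k'(t)/U_k(t)=v_k'(t_1)/(2v_k(t_1))+O(\delta)$. This proves the formula for $b_k$.

Next, $\frac{d}{dt}\ln\gamma_{n-1}=\eps\alpha=-\delta V$. Integrating from $+\infty$ and using \eqref{infty}, \eqref{main} and \eqref{HII}, we get
\[
\gamma_{n-1}^2=\frac{2^{n-1}}{\sqrt\pi\,(n-1)!}\exp\Big(2\delta\int_t^\infty V\,d\tau\Big)
=\frac{2^{n-1}}{\sqrt\pi\,(n-1)!}\big(1+2\delta H_{\tt II}(t_1)+O(\delta^2)\big).
\]
By Stirling's formula,
\begin{equation}\label{gam}
\gamma_{n-1}^2=\pi^{-1}2^{n-\frac32}n^{\frac12-n}e^{n}\big(1+H_{\tt II}(t_1)\,n^{-1/3}+O(n^{-2/3})\big).
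\end{equation}
The formula for $y=4\pi i\gamma_{n-1}^2e^{-x^2}$ follows, because $x^2=2n+(t_1+t_2)n^{1/3}+\frac18(t_1+t_2)^2n^{-1/3}$. \qed

\subsection{Proof of Theorem \ref{T4}: the orthogonal polynomials}

The formula for $\gamma_{n-1}$ is the square root of \eqref{gam}. By \eqref{string} and \eqref{E2},
\[
4\beta_n^2=2n-2n^{1/3}v(t_1)+O(n^{-1/3}),
\]
which gives the formula for $\beta_n$. By \eqref{g} and \eqref{main}, we have $g_k=2\sqrt{\eps n}\,\big(q_k(t_1)+O(\delta)\big)$. Insert this into
\[
\alpha_n=-\frac{1}{8\beta_n^2}\sum_k\kappa_kg_k^2,\qquad \pi_n(s_k)=\frac{g_k\,e^{s_k^2/2}}{2\gamma_{n-1}},
\]
and use \eqref{gam} together with $s_k^2/2=n+t_kn^{1/3}+O(\delta)$. This gives the two remaining formulas. \qed

\begin{rem}\rm
The number of jumps played no role. Suppose that $w=\omega_ke^{-z^2}$ on $(s_k,s_{k+1})$ for $0\le k\le m$, where $s_0=-\infty$, $s_{m+1}=+\infty$, $\omega_0=1$ and all $\omega_k\ge0$. The same proofs apply with $\kappa_k=\omega_{k-1}-\omega_k$, $d_k=t_k-t_1$ and sums over $1\le k\le m$. One may take any $x$ for which the differences $s_k-x$ are held fixed; this choice affects only the normalizations of $H_{\tt IV}$ and $y$.
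\end{rem}

\end{document}
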